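\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\bf Sharp propagation estimates in all dimensions for\\ porous medium equations with nonlocal pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions, obtained by vanishing viscosity, of
$$
\partial_t u=\nabla\cdot(u^{m-1}\nabla p),\qquad p=(-\Delta)^{-s}u,
$$
in $\RN$, where $m>1$ and $0<s<1$. For $1<m<2$, infinite propagation in the whole space was known for $N=1$. We prove that in every dimension every nontrivial solution is at once positive everywhere. For compactly supported data of mass $M$ we obtain matching upper and lower bounds, and the exact tail $u^{2-m}\sim\kappa Mt|x|^{-(N+2-2s)}$ with an explicit constant $\kappa$. For $m\ge2$ we show that the support advances by at most $C(M^{m-1}t)^{1/(N(m-1)+2-2s)}$, which is the optimal rate for large times. Finally, for $1<m<2$ and $s>1/2$ we construct a weak solution that keeps a compact support. In that range, therefore, weak solutions are not unique and the positivity theorem cannot be extended to all of them.
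\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{model}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(u^{m-1}\nabla\KK u),\quad \KK=(-\Delta)^{-s}, & x\in\RN,\ 0<t<T,\\[1mm]
u(x,0)=u_0(x), & x\in\RN,
\end{array}\right.
\end{equation}
with $m>1$, $0<s<1$, $N\ge1$ and an arbitrary finite $T$. Throughout, $u_0\in L^1(\RN)\cap L^\infty(\RN)$ is nonnegative and has mass $M=\int u_0>0$.

Caffarelli and V\'azquez \cite{CV} introduced the case $m=2$ in several dimensions and proved that compact supports remain compact. Stan, del Teso and V\'azquez \cite[Theorem 1.4]{STV16} found that the exponent $m=2$ separates two regimes. For $2\le m<3$ they proved finite propagation, and in \cite{STV19} they extended existence to all $m>1$ and finite propagation to all $m\ge2$. For $1<m<2$ and $N=1$ they proved that the positivity set of $u(\cdot,t)$ is unbounded, and that it is the whole line if $u_0$ is symmetric and decreasing in $|x|$. That proof uses the equation for the primitive of $u$, which has a comparison principle (see \cite{BKM} for $m=2$). Equation \eqref{model} itself has none.

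Infinite propagation for $N\ge2$ was left open in \cite[Section 10]{STV16}, and the recent account in \cite{DGJ} still records only the one-dimensional result. Two partial answers are known. The self-similar solutions found in \cite{STV15} are positive and decay like a power. Chodron de Courcel \cite{Ch} proved instantaneous positivity on the torus, in any dimension, by following the minimum of the solution. His constant depends on the size of the torus, and in $\RN$ the infimum of the solution is always zero.

The known rate for $m\ge2$ is not sharp for large times either. The support radius is bounded by $R+Ct^{1/(2-2s)}$ in \cite[Corollary 7.3]{STV16}, for $s<1/2$ and with $C$ depending on $\|u_0\|_\infty$. No rate is given there for $s\ge1/2$.

\medskip

\noindent{\bf Related models.} For $u_t=\nabla\cdot(u\nabla\KK u^{m-1})$, studied in \cite{BIK}, Imbert \cite{Im} proved finite propagation with the same exponent $1/(2-2s)$. This model coincides with \eqref{model} when $m=2$. The equation $u_t+(-\Delta)^\sigma u^q=0$ has a comparison principle and positive Barenblatt solutions \cite{V14}, from which the profiles of \cite{STV15} are derived. Radial solutions in the Newtonian case $s=1$, $m<2$, are studied in \cite{CGV}.

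\subsection{Main results}

We write $Q_T=\RN\times(0,T)$ and
\begin{equation}\label{exponents}
n=m-1,\quad \alpha=2-2s,\quad \theta=1-s,\quad \nu=N+\alpha,\quad \beta=\frac1{Nn+\alpha},
\end{equation}
\begin{equation}\label{constants}
\ell(t)=(M^{n}t)^{\beta},\qquad c_*=\frac{2\,\Gamma(N/2+1-s)}{4^s\pi^{N/2}\Gamma(s)},\qquad \kappa=\frac{c_*}{\beta}.
\end{equation}
Thus $\ell(t)$ is the self-similar length of a solution of mass $M$. For $\delta,\mu\in(0,1)$ we also consider the problem
\[
U_t=\delta\Delta U+\nabla\cdot\big((U+\mu)^{n}\nabla\KK U\big)\quad\text{in }Q_T,\qquad U(\cdot,0)=u_0.
\tag{$P_{\delta\mu}$}\label{Preg}
\]

\begin{defn}\label{def}
{\rm(i)} A \emph{weak solution} of \eqref{model} is a nonnegative $u\in L^\infty(Q_T)\cap L^\infty(0,T;L^1(\RN))$ with $\nabla\KK u\in L^1_{\rm loc}(\RN\times[0,T))$ such that, for all $\phi\in C_c^1(\RN\times[0,T))$,
$$
\iint_{Q_T}\big(u\phi_t-u^{n}\nabla\KK u\cdot\nabla\phi\big)\,dx\,dt+\int u_0\,\phi(\cdot,0)\,dx=0 .
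$$
{\rm(ii)} A \emph{regularized solution} is a nonnegative $U\in L^\infty(Q_T)\cap L^2(0,T;H^1(\RN))$ that solves \eqref{Preg} in the analogous weak sense and has $\int U(t)\le M$ for a.e.\ $t$.

\noindent{\rm(iii)} A weak solution is \emph{constructed} if it is the limit in $L^1_{\rm loc}(Q_T)$ of a sequence of regularized solutions with $\delta\to0$ and $\mu\to0$.
\end{defn}

Regularized solutions exist by \cite[Theorem 6.3]{STV16}. The weak solutions of \cite[Theorems 1.2, 1.3]{STV16} and \cite[Theorem 2.2]{STV19} are obtained from them by letting first $\mu\to0$ and then $\delta\to0$. By a diagonal argument they are constructed in the above sense, so constructed solutions exist for all $m$, $s$, $N$ and $u_0$. We always take the representative of $u$ that is weakly-$*$ continuous in time. Limits as $|x|\to\infty$ are essential limits.

We begin with the range of finite propagation.

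\begin{theorem}\label{ThmFinite}
Let $m\ge2$, $0<s<1$, $N\ge1$. There is $K=K(N,s,m)$ such that every constructed solution satisfies
\begin{equation}\label{support}
\supp u(\cdot,t)\subset\{x:\operatorname{dist}(x,\supp u_0)\le K\ell(t)\},\qquad 0<t<T.
\end{equation}
If $u_0$ has compact support, then also $|\{u(\cdot,t)>0\}|\ge\ell(t)^N/K$. Hence the rate $t^\beta$ is optimal for large times.
\end{theorem}

The next theorem is the principal result. It requires no symmetry, and part (a) requires no decay of the data.

\begin{theorem}\label{ThmInfinite}
Let $1<m<2$, $0<s<1$, $N\ge1$. There is $C=C(N,s,m)$ with the following property. Let $u$ be a constructed solution, let $R\ge0$, and put $\varepsilon=M^{-1}\int_{|y|>R}u_0\,dy$. Then for every $t\in(0,T)$ and a.e.\ $x\in\RN$:
\begin{enumerate}
\item[\rm(a)] \textbf{(Lower bound)}
\begin{equation}\label{lower}
u(x,t)^{2-m}\ge\frac{(1-C\varepsilon)\,\kappa Mt}{\big(|x|^\theta+C(R+\ell(t))^\theta\big)^{\nu/\theta}} .
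\end{equation}
In particular, taking $R$ large, $u$ is bounded below by a positive constant on each compact subset of $Q_T$.
\item[\rm(b)] \textbf{(Upper bound)} If $\sigma\ge0$ and $u_0(y)^{2-m}\le\kappa M\sigma|y|^{-\nu}$ for a.e.\ $|y|>R$, then
\begin{equation}\label{upper}
u(x,t)^{2-m}\le\frac{(1+C\varepsilon)\,\kappa M(t+\sigma)}{\big(|x|^\theta-C(R+\ell(t))^\theta\big)^{\nu/\theta}}
\quad\text{when }|x|^\theta>C(R+\ell(t))^\theta.
\end{equation}
\item[\rm(c)] \textbf{(Local bound)} For all $\rho>0$,
\begin{equation}\label{local}
u(x,t)^{2-m}\le\|u_0\|_{L^\infty(B_\rho(x))}^{2-m}+CMt\rho^{-\nu}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{cor}\label{Cor}
Let $1<m<2$, let $u$ be a constructed solution and let $0<t<T$.

\noindent{\rm(i)} We have $\liminf_{|x|\to\infty}|x|^\nu u(x,t)^{2-m}\ge\kappa Mt$. If $u_0(x)=o(|x|^{-\nu/(2-m)})$ at infinity, then
$$
\lim_{|x|\to\infty}|x|^{N+2-2s}\,u(x,t)^{2-m}=\kappa Mt .
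$$
{\rm(ii)} If $\supp u_0\subset\overline B_R$, then for a.e.\ $x$ with $|x|+\ell(t)\ge2R$,
$$
\frac1C\,\frac{Mt}{(|x|+\ell(t))^{\nu}}\le u(x,t)^{2-m}\le C\,\frac{Mt}{(|x|+\ell(t))^{\nu}},\qquad C=C(N,s,m).
$$
\end{cor}

Part (ii) holds in all of $\RN$ once $\ell(t)\ge2R$. It is the counterpart for \eqref{model} of the global Harnack principle for fast diffusion \cite{BV}.

As in \cite{STV16}, these statements concern constructed solutions. Our last result shows that a restriction of this kind is necessary.

\begin{theorem}\label{ThmNonunique}
Let $1<m<2$, $1/2<s<1$, $N\ge1$. There is a bounded radial function $\Phi\ge0$, vanishing outside $B_1$ and with $\Phi(y)\to1$ as $|y|\uparrow1$, such that
\begin{equation}\label{selfsim}
\widetilde u(x,t)=(1+t)^{-N\beta}\,\Phi\big(x(1+t)^{-\beta}\big)
\end{equation}
is a weak solution of \eqref{model} with $u_0=\Phi$. It is compactly supported at all times, so it differs from every constructed solution with the same data.
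\end{theorem}

\noindent{\bf Remark.} (i) The exponent in Corollary \ref{Cor} agrees with that of the self-similar solutions in \cite{STV15}. Setting $m=1$ formally gives the tail of the fractional heat kernel, with the correct constant.

\noindent(ii) For $N=1$, Theorem \ref{ThmNonunique} conflicts with the literal wording of \cite[Theorem 5.2]{STV18}, which asserts uniqueness of weak solutions. The proof given there shows that the primitive of $u$ is a viscosity solution by passing to the limit in the viscous problem \cite[Proposition 4.2]{STV18}. It therefore applies to constructed solutions, and their uniqueness is not affected. An analogous loss of uniqueness is known for the fractal Burgers equation with diffusion of order less than one \cite{AA}.

\subsection*{Organization of the proofs}

\noindent$\bullet$ Sections \ref{SecSetting} and \ref{SecBasic} analyse the equation at a point of first contact with a barrier. This method comes from \cite{CV}. We also use Imbert's observation \cite{Im} that the diffusion term dominates the drift in a small ball around such a point. The two terms form a single integral, whose kernel is negative only in a half-space.

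\noindent$\bullet$ Section \ref{SecTail} shows that little mass travels much farther than $\ell(t)$. For our lower barrier, the half-space just mentioned lies far from the origin, so it carries little mass. This fact replaces the comparison principle, and it allows us to compute the leading part of the integral exactly.

\noindent$\bullet$ Theorems \ref{ThmFinite}, \ref{ThmInfinite} and \ref{ThmNonunique} are proved in Sections \ref{SecFinite}, \ref{SecInfinite} and \ref{SecNonunique}, respectively. The Appendix establishes the smoothness of regularized solutions.

\section{Functional setting}\label{SecSetting}

Let $f$ be integrable and smooth, with bounded derivatives. Differentiating the Riesz kernel gives, for any $r>0$,
\begin{align}
\nabla\KK f(x)&=c_*\int_{|z|<r}\big(f(x+z)-f(x)\big)\frac{z\,dz}{|z|^{\nu}}+c_*\int_{|z|>r}f(x+z)\frac{z\,dz}{|z|^{\nu}},\label{grad}\\
\Delta\KK f(x)&=-(-\Delta)^{\theta}f(x)=\alpha c_*\,{\rm P.V.}\!\int\big(f(x+z)-f(x)\big)\frac{dz}{|z|^{\nu}}.\label{lap}
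\end{align}
Principal values are taken over annuli centred at $z=0$. When $N=1$ and $s\ge1/2$, formula \eqref{grad} is the definition of $\nabla\KK$, as in \cite{STV16,STV19}.

The following regularity statement is proved in the Appendix. Its bounds may depend on $\delta$ and $\mu$.

\begin{lemma}\label{LemReg}
Let $U$ be a regularized solution and $0<\tau<T$. Then $U$ is a classical solution for $t>0$. On $[\tau,T)$, all its spatial derivatives are bounded in $L^2\cap L^\infty$, $U_t$ is bounded in $L^2$, and $U(x,t)\to0$ uniformly as $|x|\to\infty$. Moreover, $\|U(t)-e^{\delta t\Delta}u_0\|_\infty\to0$ as $t\to0$.
\end{lemma}

By Fatou's lemma, $\int U(t)\le M$ for every $t$. We shall work with
$$
W=U+\mu\ge\mu,\qquad p=\KK U,\qquad W_t=\delta\Delta W+\nabla\cdot(W^n\nabla p).
$$

\noindent{\bf Conventions.} The letters $c,C,c_i,C_i$ denote positive constants depending only on $N,s,m$. We fix a time $t_0\in(0,T)$. The phrase ``for small $\delta,\mu$'' refers to a threshold that may depend on $u_0$, $t_0$ and the parameters of the barrier in use.

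Suppose that $W\le\psi$, or $W\ge\psi$, holds in $\RN\times(0,t_0]$ for small $\delta,\mu$, with $\psi$ continuous. Then a constructed solution satisfies the same inequality a.e. By weak continuity it does so at $t=t_0$, for a.e.\ $x$.

\section{Basic estimates}\label{SecBasic}

In this section $m>1$ is arbitrary.

\subsection{First contact points}

An \emph{upper barrier} is a function $\psi:\RN\times[0,t_0]\to(0,\infty]$, of class $C^1$ where it is finite, such that $\min\{\psi,k\}$ is uniformly continuous for every $k$, and
$$
\inf\psi>0,\qquad\operatorname{ess\,inf}\,\big(\psi(\cdot,0)-u_0\big)>0.
$$
A \emph{lower barrier} is a positive $C^1$ function on $\RN\times(0,t_0]$ that tends to zero, uniformly in the other variable, as $t\to0$ and as $|x|\to\infty$.

\begin{lemma}\label{LemFirst}
{\rm(i)} Let $\psi$ be an upper barrier and let $\mu$ be small. Either $W<\psi$ in $\RN\times(0,t_0]$, or there is a point $(x,t)$ in this set such that
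$$
W(\cdot,t)\le\psi(\cdot,t),\qquad W(x,t)=\psi(x,t)\ge2\mu,\qquad W_t(x,t)\ge\psi_t(x,t).
$$
{\rm(ii)} Let $\psi$ be a lower barrier. Either $W>\psi$ in $\RN\times(0,t_0]$, or there is a point $(x,t)$ in this set such that
$$
W(\cdot,t)\ge\psi(\cdot,t),\qquad W(x,t)=\psi(x,t),\qquad W_t(x,t)\le\psi_t(x,t).
$$
\end{lemma}

\begin{proof}
(i) Put $\Psi=\min\{\psi,\|u_0\|_\infty+1\}$, and choose $\eta>0$ with $u_0\le\Psi(\cdot,0)-\eta$ and $\psi\ge\eta$. Let $\mu\le\eta/2$. By Lemma \ref{LemReg} and the uniform continuity of $\Psi$,
$$
W(\cdot,t)\le\Psi(\cdot,t)-\eta+\mu+o(1)\quad\text{uniformly as }t\to0 .
$$
Hence $W<\psi$ for small $t$. For the remaining times, $W\to\mu<\eta$ uniformly at infinity. So the set $\{W\ge\psi\}$ is compact. If it is not empty, take a point in it with least $t$.

(ii) The set $\{W\le\psi\}$ is contained in $\{\psi\ge\mu\}$, so it is compact. We conclude in the same way.
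\end{proof}

\subsection{The equation at a contact point}

For $r>0$ define
\begin{equation}\label{Theta}
J_r(z)=\max\{|z|,r\}^{-\nu},\qquad
\Theta(r,t)=\frac1M\int U(y,t)\min\Big\{1,\frac{|y|}r\Big\}\,dy\le1 .
\end{equation}

\begin{lemma}\label{LemContact}
Fix $(x,t)$ with $t>0$, and omit $t$ from the notation. Put $\omega=W(x)$ and $q=n\nabla W(x)/\omega$. Let $r>0$ satisfy $|q|r\le\alpha$, let $b\ge0$, and set
$$
\NN_r=\int U(x+z)\,(\alpha+q\cdot z)\,J_r(z)\,dz .
$$
{\rm(i)} If $W(x+z)\le\omega+\nabla W(x)\cdot z+b|z|^2$ for $|z|<r$, then
\begin{equation}\label{contactup}
\omega^{-n}W_t\le c_*\NN_r-c_1U(x)r^{-\alpha}+C(b+|q|^2\omega)r^{2-\alpha}+2N\delta b\,\omega^{-n}.
\end{equation}
{\rm(ii)} If $W(x+z)\ge\omega+\nabla W(x)\cdot z-b|z|^2$ for $|z|<r$, then
\begin{equation}\label{contactlow}
\omega^{-n}W_t\ge c_*\NN_r-c_1\omega r^{-\alpha}-Cb\,r^{2-\alpha}-2N\delta b\,\omega^{-n}.
\end{equation}
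{\rm(iii)} We have $|\NN_r|\le2\alpha Mr^{-\nu}$. If $\int U(t)=M$, then
\begin{equation}\label{monopole}
\big|\NN_r-M(\alpha-q\cdot x)J_r(x)\big|\le CM\,\Theta(r,t)\,r^{-\nu}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{grad} and \eqref{lap},
$$
\omega^{-n}\nabla\cdot(W^n\nabla p)(x)=\Delta p+q\cdot\nabla p
=c_*\,{\rm P.V.}\!\int\big(U(x+z)-U(x)\big)\frac{\alpha+q\cdot z}{|z|^{\nu}}\,dz .
$$
Write $|z|^{-\nu}=J_r(z)+j_r(z)$. Here $0\le j_r\le|z|^{-\nu}$, and $j_r$ vanishes outside $B_r$. With $c_1=\alpha c_*\int J_1$, the right-hand side becomes
$$
c_*\NN_r-c_1U(x)r^{-\alpha}+c_*\,{\rm P.V.}\!\int_{B_r}\big(W(x+z)-\omega\big)(\alpha+q\cdot z)\,j_r(z)\,dz .
$$
In $B_r$ we have $0\le\alpha+q\cdot z\le2\alpha$. We may therefore insert either one-sided bound for $W(x+z)-\omega$ in the last integral. The quadratic part contributes at most $Cbr^{2-\alpha}$ in absolute value. By symmetry, the linear part contributes
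$$
\frac{\omega}{n}\int_{B_r}(q\cdot z)^2j_r(z)\,dz\in\big[0,\;C|q|^2\omega\,r^{2-\alpha}\big].
$$
Also $\Delta W(x)\le2Nb$ in case (i), and $\Delta W(x)\ge-2Nb$ in case (ii). This proves (i) and (ii).

Since $|q|\le\alpha/r$ and $\nu>1$, the function $z\mapsto(\alpha+q\cdot z)J_r(z)$ is bounded by $2\alpha r^{-\nu}$ and has Lipschitz constant at most $Cr^{-\nu-1}$. Its values at $y-x$ and at $-x$ thus differ by at most $Cr^{-\nu}\min\{1,|y|/r\}$. Integration against $U(y)$ gives (iii).
\end{proof}

\subsection{$L^\infty$ estimate}

The smoothing effect for \eqref{model} is known \cite[Theorem 2.3]{STV19}. We need it for $W$, and we obtain it from a nonlinear maximum principle in the manner of \cite{CoV,Ch}.

\begin{lemma}\label{LemSmooth}
There is $C_0$ with the following property. Define $\tau_0>0$ by $C_0M\ell(\tau_0)^{-N}=\|u_0\|_\infty+1$. Then for small $\mu$,
\begin{equation}\label{smooth}
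W(x,t)\le C_0M\ell(t+\tau_0)^{-N}\le\|u_0\|_\infty+1\quad\text{in }\RN\times(0,t_0].
\end{equation}
Consequently, constructed solutions satisfy $u(\cdot,t)\le C_0M\ell(t)^{-N}$.
\end{lemma}

\begin{proof}
The function $\psi=C_0M\ell(t+\tau_0)^{-N}$ is an upper barrier. At a first contact point we may take $q=0$ and $b=0$ in \eqref{contactup}, with any $r$, and $U(x)\ge\omega/2$. The choice $r^N=8\alpha c_*M/(c_1\omega)$ gives
$$
\omega^{-n}\psi_t\le2\alpha c_*Mr^{-\nu}-\frac{c_1}2\omega r^{-\alpha}=-\frac{c_1}4\omega r^{-\alpha}.
$$
Since $\omega=\psi$, it follows that
$$
\frac{N\beta}{t+\tau_0}\ge c\,\omega^{n+\alpha/N}M^{-\alpha/N}=\frac{c\,C_0^{\,n+\alpha/N}}{t+\tau_0}.
$$
This is false if $C_0$ is large.
\end{proof}

\section{Control of the tail mass in the case $1<m<2$}\label{SecTail}

In this section and in Section \ref{SecInfinite} we have $0<n<1$. We write $\ell_0=\ell(t_0)$, and take $\delta,\mu$ so small that \eqref{smooth} holds and
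\begin{equation}\label{smallpar}
\delta t_0\le\ell_0^2,\qquad\mu^nt_0\le\ell_0^\alpha .
\end{equation}

\begin{lemma}\label{LemTail}
Let $R$ and $\varepsilon$ be as in Theorem \ref{ThmInfinite}. For $0<t\le t_0$ we have $\int U(t)=M$, and
\begin{equation}\label{tail}
\Theta(r,t)\le\varepsilon+C\Big(\frac{R+\ell_0}{r}\Big)^{\theta}\quad\text{for all }r>0 .
\end{equation}
\end{lemma}

\begin{proof}
\noindent$\bullet$ {\bf Energy estimate.} Let
$$
H(U)=W^{m}-\mu^{m}-m\mu^nU,\qquad G(U)=\frac m2\,(W^{2n}-\mu^{2n}).
$$
Then $G'=H''W^n$. Also $0\le H'(U)\le mU^n$, so that $0\le H(U)\le U^m$. Multiplying the equation by $H'(U)$ and integrating by parts twice gives
$$
\frac d{dt}\int H(U)\le\int G(U)\,\Delta p=-c\,\EE(t),
$$
where
$$
\EE(t)=\iint\frac{\big(W^{2n}(x)-W^{2n}(y)\big)\big(W(x)-W(y)\big)}{|x-y|^{\nu}}\,dx\,dy .
$$
The integrations by parts are justified with a cut-off. Indeed, for fixed $\mu$ both $H'(U)$ and $G(U)$ are $O(U)$, hence integrable, while $\nabla U$, $\nabla p$ and $\Delta p$ are bounded.

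By \eqref{smooth} and the identity $M^nt=\ell(t)^{Nn+\alpha}$,
$$
\int_{t}^{t_0}\EE\le CM\big(M\ell(t)^{-N}\big)^n=CM\,\frac{\ell(t)^\alpha}{t}.
$$
Hence $\int_t^{2t}\EE^{1/2}\le CM^{1/2}\ell(t)^\theta$ when $2t\le t_0$. Summing over $t=2^{-k}t_0$, $k\ge1$, we get
\begin{equation}\label{energy}
\int_0^{t_0}\EE(t)^{1/2}\,dt\le CM^{1/2}\ell_0^{\theta}.
\end{equation}

\noindent$\bullet$ {\bf Flux estimate.} Let $\rho\ge\ell_0$. Take $\phi(x)=\phi_1(x/\rho)$, where $\phi_1$ is a fixed smooth function with $1_{B_1}\le\phi_1\le1_{B_2}$. With $a=W^n-\mu^n\le U^n$,
\begin{equation}\label{flux}
\frac d{dt}\int U\phi=\delta\int U\Delta\phi-\mu^n\int U\,(-\Delta)^\theta\phi-\int a\,\nabla p\cdot\nabla\phi .
\end{equation}
The first two terms are bounded by $CM(\delta\rho^{-2}+\mu^n\rho^{-\alpha})$.

In the third term we use \eqref{grad} with $r=\rho$. The outer part of $\nabla p$ is at most $c_*M\rho^{1-\nu}$. By H\"older's inequality, $\int_{B_{2\rho}}U^n\le CM^n\rho^{N(1-n)}$. So the outer part contributes at most $CM^{1+n}\rho^{-1/\beta}$.

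For the inner part, let $V=\max\{U(x),U(y)\}$. Since $n<1$,
$$
a(x)\le(V+\mu)^n-\mu^n\le V(V+\mu)^{n-1},\qquad\text{and hence}\qquad a(x)^2\le V(V+\mu)^{2n-1}.
$$
On the other hand, $1-\xi^{2n}\ge\min\{1,2n\}(1-\xi)$ for $\xi\in[0,1]$. Therefore
$$
\big(W^{2n}(x)-W^{2n}(y)\big)\big(W(x)-W(y)\big)\ge c\,(V+\mu)^{2n-1}\big(U(x)-U(y)\big)^2 .
$$
By the Cauchy--Schwarz inequality and $V\le U(x)+U(y)$, the inner part contributes at most
$$
\frac C\rho\iint_{|x-y|<\rho}\frac{a(x)|U(x)-U(y)|}{|x-y|^{\nu-1}}\,dx\,dy
\le\frac C\rho\,\EE^{1/2}\big(M\rho^{2-\alpha}\big)^{1/2}=C(M\EE)^{1/2}\rho^{-\theta}.
$$

\noindent$\bullet$ {\bf Conclusion.} We integrate \eqref{flux} in time and use \eqref{smallpar} and \eqref{energy}. The exponents $2$, $\alpha$ and $1/\beta$ all exceed $\theta$, so
$$
\Big|\int U(t)\phi-\int u_0\phi\Big|\le CM(\ell_0/\rho)^\theta,\qquad0<t\le t_0 .
$$
Letting $\rho\to\infty$ gives $\int U(t)=M$. For $\rho\ge R+\ell_0$ we then get $\int_{|y|>2\rho}U(t)\le\varepsilon M+CM(\ell_0/\rho)^\theta$. After enlarging $C$,
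$$
\frac1M\int_{|y|>\rho}U(t)\le\varepsilon+C\Big(\frac{R+\ell_0}\rho\Big)^\theta\quad\text{for every }\rho>0 .
$$
The average of the left-hand side over $\rho\in(0,r)$ is $\Theta(r,t)$. Since $\theta<1$, \eqref{tail} follows.
\end{proof}

\section{Finite propagation with the optimal rate for $m\ge2$}\label{SecFinite}

\begin{proof}[Proof of Theorem \ref{ThmFinite}]
Here $n\ge1$. Suppose that $u_0=0$ a.e.\ in a ball $B_\rho$, which we may centre at the origin, and that $K\ell(t_0)<\rho$. We shall show that $u(\cdot,t_0)=0$ in $B_{\rho-K\ell(t_0)}$. This implies \eqref{support}. The constants $K\ge1$ and $D>0$ are fixed below.

\medskip

\noindent$\bullet$ {\bf The barrier.} Take $\tau\in(0,\tau_0]$ so small that $K\ell(t_0+\tau)<\rho$ and $M\ell(\tau)^{-N}>\|u_0\|_\infty$. For $\eta>0$ put
$$
\bar t=t+\tau,\quad l=\ell(\bar t),\quad P=Ml^{-N},\quad\xi=\frac{(|x|-\rho+Kl)_+}{l},\qquad
\psi=P\xi^2+\eta\,\bar t^{\,D}.
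$$
Since $\xi\ge K\ge1$ outside $B_\rho$, this is an upper barrier. It satisfies
\begin{equation}\label{psit}
\bar t\,\psi_t=\beta P\xi\big(2K-(N+2)\xi\big)+D\eta\,\bar t^{\,D}.
\end{equation}
Set $b=Pl^{-2}$. Up to an additive constant, $\psi(\cdot,t)$ is $b$ times the squared distance to a ball. Hence, for all $x$ and $z$,
\begin{equation}\label{C11}
\psi(x+z)\le\psi(x)+\nabla\psi(x)\cdot z+b|z|^2,\qquad|\nabla\psi|=2P\xi/l\le2\sqrt{b\psi}.
\end{equation}

\noindent$\bullet$ {\bf Estimates at a first contact point.} Suppose that $(x,t)$ is such a point. By \eqref{smooth}, $\omega\le C_0P$, and so $\xi\le\sqrt{C_0}$. By \eqref{C11}, $|q|^2\omega\le4n^2b$. Choose
$$
r=\min\Big\{\frac\alpha{2n},\frac1{\sqrt{C_0}}\Big\}\sqrt{\frac\omega b},\qquad\text{so that}\quad|q|r\le\alpha,\quad r\le l .
$$
By \eqref{C11} again, $U(x+z)\le2\omega+2b|z|^2\le Cb\max\{|z|,r\}^2$. We estimate $\NN_r$ by this bound where $|z|<l$, and by the mass where $|z|>l$:
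$$
\NN_r\le C(1+|q|l)\big(b\,l^{2-\alpha}+Ml^{-\nu}\big)\le C(1+|q|l)Pl^{-\alpha}.
$$
Also $(b+|q|^2\omega)r^{2-\alpha}\le CPl^{-\alpha}$. Thus \eqref{contactup} gives
$$
\psi_t\le C\omega^{n-1}(\omega+2nP\xi)\,Pl^{-\alpha}+2N\delta b .
$$
Because $n\ge1$, we have $\omega^{n-1}Pl^{-\alpha}\le CP^nl^{-\alpha}=C/\bar t$. Moreover, $\omega\le\sqrt{C_0}\,P\xi+\eta\bar t^{\,D}$. We arrive at
\begin{equation}\label{psit2}
\bar t\,\psi_t\le C_1\big(P\xi+\eta\,\bar t^{\,D}\big)+2N\delta b\,\bar t,
\end{equation}
where $C_1$ does not depend on $K$ or $D$.

\medskip

\noindent$\bullet$ {\bf Conclusion.} Fix $K$ with $\beta\big(2K-(N+2)\sqrt{C_0}\big)\ge C_1$, and let $D=C_1+1$. Then \eqref{psit} and \eqref{psit2} imply $\eta\bar t^{\,D}\le2N\delta b\bar t$. Since $\tau\le\bar t\le t_0+\tau$, this is false for small $\delta$. Hence $W<\psi$ for small $\delta,\mu$, and so $u(\cdot,t_0)\le\psi(\cdot,t_0)$. Letting $\eta\to0$ and then $\tau\to0$ proves the claim.

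If $u_0$ has compact support, we may test the equation with a function equal to one near the support of $u$. This gives $\int u(t)=M$. By Lemma \ref{LemSmooth}, $|\{u(\cdot,t)>0\}|\ge\ell(t)^N/C_0$, and we may take $K\ge C_0$.
\end{proof}

\section{Infinite propagation for $1<m<2$ in every dimension}\label{SecInfinite}

We look for barriers of the form $\psi=w^{1/(1-n)}$. Put $\alpha_0=(1-n)\alpha>0$. Then $1/\beta=\alpha_0+n\nu$, and therefore
\begin{equation}\label{gap}
\alpha_0+n\nu\chi=\frac\chi\beta+\alpha_0(1-\chi)\qquad\text{for every real }\chi .
\end{equation}
This identity determines the constant $\kappa$, and its last term will absorb all the errors.

\subsection{Slowly varying barriers}

\begin{lemma}\label{LemSlow}
Let $(x,t)$ be a first contact point of $W$ and $\psi=w^{1/(1-n)}$, as in Lemma \ref{LemFirst}. Suppose that, for some $d>0$, $w(\cdot,t)$ is $C^2$ in $B_d(x)$ and
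\begin{equation}\label{slow}
d\,|\nabla\log w|+d^2|D^2\log w|\le C\quad\text{in }B_d(x).
\end{equation}
Then $q=\frac n{1-n}\nabla\log w(x,t)$. Moreover, there is $c_2\in(0,1)$ such that $r=c_2d$ satisfies $|q|r\le\alpha$ and, at $(x,t)$,
\begin{align}
w_t&\le(1-n)c_*\NN_r+C\delta w\,d^{-2}&&\text{if $\psi$ is an upper barrier,}\label{slowup}\\
w_t&\ge(1-n)c_*\NN_r-C\psi\,d^{-\alpha}-C\delta w\,d^{-2}&&\text{if $\psi$ is a lower barrier.}\label{slowlow}
\end{align}
\end{lemma}

\begin{proof}
At the contact point $\nabla W=\nabla\psi$, which gives the formula for $q$. By \eqref{slow}, $|q|\le C/d$, and $|D^2\psi|\le C\omega d^{-2}$ in $B_d(x)$. So Lemma \ref{LemContact} applies with $b=C\omega d^{-2}$ and $r=c_2d$, provided $c_2$ is small. Since $w_t=(1-n)\omega^{-n}\psi_t$, \eqref{contactlow} gives \eqref{slowlow}.

For an upper barrier we have $U(x)\ge\omega/2$. If $c_2$ is small enough, then
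$$
C(b+|q|^2\omega)r^{2-\alpha}\le Cc_2^2\,\omega r^{-\alpha}\le c_1U(x)r^{-\alpha}.
$$
Thus \eqref{contactup} gives \eqref{slowup}.
\end{proof}

\subsection{The lower barrier}

\begin{proof}[Proof of Theorem \ref{ThmInfinite}\,(a)]
The constants $A,\Lambda\ge1$ and $C_3$ will be chosen in terms of $N,s,m$. We may assume that $C_3\varepsilon<1$, since otherwise \eqref{lower} is trivial for $C\ge C_3$. Put
$$
L=\Lambda(R+\ell_0),\qquad\varrho=(|x|^2+L^2)^{1/2},\qquad\chi=\frac{\varrho^\theta}{\varrho^\theta+AL^\theta}\in(0,1),
$$
and
$$
w=(1-C_3\varepsilon)\,\kappa Mt\,(\varrho^\theta+AL^\theta)^{-\nu/\theta}
=(1-C_3\varepsilon)\,\kappa Mt\,\chi^{\nu/\theta}\varrho^{-\nu}.
$$
Then $\psi=w^{1/(1-n)}$ is a lower barrier. We compute
$$
\nabla\log w=-\nu\chi\,\frac x{\varrho^2},\qquad\nabla\chi=\theta\chi(1-\chi)\frac x{\varrho^2}.
$$
Hence \eqref{slow} holds with $d=\varrho/2$, and with a constant independent of $A$, $\Lambda$ and $C_3$.

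\medskip

\noindent$\bullet$ {\bf Estimates at a first contact point.} Suppose that $(x,t)$ is such a point, and let $r=c_2\varrho/2$. Then $J_r(x)\ge\varrho^{-\nu}$, and
$$
(1-n)(\alpha-q\cdot x)=\alpha_0+n\nu\chi\Big(1-\frac{L^2}{\varrho^2}\Big)>0 .
$$
By Lemma \ref{LemTail} we may insert \eqref{monopole} in \eqref{slowlow}. After division by $c_*M\varrho^{-\nu}$ this gives
\begin{equation}\label{low1}
\frac{(1-C_3\varepsilon)\chi^{\nu/\theta}}\beta\ge\alpha_0+n\nu\chi-n\nu\chi\frac{L^2}{\varrho^2}
-C\Big(\Theta(r,t)+\frac{\psi\varrho^N}M+\frac{\delta t}{\varrho^2}\Big).
\end{equation}
The three error terms are controlled by \eqref{tail}, by $w\le\kappa Mt_0\varrho^{-\nu}$ and by \eqref{smallpar}, respectively:
$$
\Theta(r,t)\le\varepsilon+C\Big(\frac L{\Lambda\varrho}\Big)^{\theta},\qquad
\frac{\psi\varrho^N}M\le C\Big(\frac{\ell_0}\varrho\Big)^{\frac1{\beta(1-n)}},\qquad
\frac{\delta t}{\varrho^2}\le\Big(\frac{\ell_0}\varrho\Big)^2 .
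$$
The last two exponents exceed $\theta$, and $\ell_0/\varrho\le L/(\Lambda\varrho)\le1$. From $A\ge1$ and $L\le\varrho$ we also have
$$
\Big(\frac L\varrho\Big)^\theta\le2(1-\chi),\qquad
\chi\frac{L^2}{\varrho^2}\le\chi\Big(\frac L\varrho\Big)^\theta=\frac{1-\chi}A .
$$
Using these bounds, \eqref{gap} and $\chi^{\nu/\theta}\le\chi$, we deduce from \eqref{low1} that
\begin{equation}\label{low2}
C_2\varepsilon\ge\frac{C_3\varepsilon}\beta\,\chi+\Big(\alpha_0-\frac{n\nu}A-C_2\Lambda^{-\theta}\Big)(1-\chi).
\end{equation}
Here $C_2$ is independent of $A$, $\Lambda$ and $C_3$.

\medskip

\noindent$\bullet$ {\bf Conclusion.} Fix $A$ and $\Lambda$ so that the coefficient of $1-\chi$ in \eqref{low2} is at least $\alpha_0/2$, and let $C_3=2C_2/\alpha_0$. Since $C_3\varepsilon<1$, that coefficient is strictly larger than $C_2\varepsilon$. Since $1/\beta\ge\alpha_0$, the coefficient of $\chi$ is at least $C_2\varepsilon$. As $0<\chi<1$, \eqref{low2} is impossible.

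Thus $W>\psi$ for small $\delta,\mu$, and $u(\cdot,t_0)^{2-m}\ge w(\cdot,t_0)$. Since $\varrho^\theta\le|x|^\theta+L^\theta$, this proves \eqref{lower} at the arbitrary time $t_0$.
\end{proof}

\subsection{The upper barriers}

\begin{proof}[Proof of Theorem \ref{ThmInfinite}\,(b)]
Let $\eta>0$ and $L=\Lambda(R+\ell_0)$. The constants $\Lambda\ge1$ and $C_4$ will be chosen below. For $|x|>L$ put
$$
\chi=\frac{|x|^\theta}{|x|^\theta-L^\theta}>1,\qquad h=(|x|^\theta-L^\theta)^{-\nu/\theta}=\chi^{\nu/\theta}|x|^{-\nu},
$$
$$
w=(1+C_4\varepsilon)\,\kappa M(t+\sigma+\eta)\,h+\eta(1+t).
$$
Set $w=\infty$ for $|x|\le L$. Since $w(\cdot,0)\ge u_0^{1-n}+\eta$, the function $\psi=w^{1/(1-n)}$ is an upper barrier.

Let $d=(|x|-L)/2$. The inequalities $\theta(1-\xi)\le1-\xi^\theta\le1-\xi$, with $\xi=L/|x|$, give
$$
\frac{|x|}\chi\le2d\le\frac{|x|}{\theta\chi}.
$$
We have $\nabla\log h=-\nu\chi x/|x|^2$ and $|D^2\log h|\le C\chi^2/|x|^2$. Moreover, for a function $\vartheta$ with values in $(0,1)$,
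$$
\nabla\log w=\vartheta\,\nabla\log h,\qquad
D^2\log w=\vartheta\,D^2\log h+\vartheta(1-\vartheta)\,\nabla\log h\otimes\nabla\log h .
$$
Hence \eqref{slow} holds, with a constant that depends on none of the parameters.

Suppose that $(x,t)$ is a first contact point. By \eqref{smooth}, $w\le(\|u_0\|_\infty+1)^{1-n}$ there. Since $w\ge\kappa M\eta h$, this bounds $d$ from below independently of $\delta$ and $\mu$. So the last term in \eqref{slowup} is smaller than $\eta$ when $\delta$ is small.

With $r=c_2d$ we have $c|x|/\chi\le r<|x|$, and $(1-n)(\alpha-q\cdot x)\le\alpha_0+n\nu\chi$. We insert \eqref{monopole} in \eqref{slowup}, divide by $c_*M|x|^{-\nu}$ and use \eqref{gap}:
\begin{equation}\label{up1}
\frac{(1+C_4\varepsilon)\chi^{\nu/\theta}}\beta<\frac\chi\beta-\alpha_0(\chi-1)+C\chi^\nu\,\Theta(r,t).
\end{equation}
Since $\Theta\le1$ and $\nu/\theta>\nu>1$, this first shows that $\chi\le C$. Then $r\ge c|x|$, and \eqref{tail} yields
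$$
\Theta(r,t)\le\varepsilon+C\Lambda^{-\theta}(L/|x|)^\theta\le\varepsilon+C\Lambda^{-\theta}(\chi-1).
$$
Returning to \eqref{up1}, we obtain
$$
\frac{C_4\varepsilon}\beta+\alpha_0(\chi-1)<C\varepsilon+C\Lambda^{-\theta}(\chi-1),
$$
with $C$ independent of $C_4$ and $\Lambda$. This is false when both are large. Hence $u(\cdot,t_0)^{2-m}\le w(\cdot,t_0)$, and letting $\eta\to0$ gives \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmInfinite}\,(c)]
Consider a ball $B_\rho$, which we may centre at the origin, and put $S=\|u_0\|_{L^\infty(B_\rho)}^{1-n}$. For $\eta>0$ let
$$
w=\big(S+\eta+AMt\rho^{-\nu}\big)\Big(1-\frac{|x|^2}{\rho^2}\Big)^{-\nu}\quad\text{in }B_\rho,
$$
and let $w=\infty$ outside $B_\rho$. Then $w^{1/(1-n)}$ is an upper barrier, and \eqref{slow} holds with $d=(\rho-|x|)/2$.

At a first contact point, \eqref{smooth} again bounds $w$ from above and $d$ from below, independently of $\delta$ and $\mu$. Also $d\le\rho$. So $\delta wd^{-2}\le Md^{-\nu}$ for small $\delta$. By \eqref{slowup} and Lemma \ref{LemContact}\,(iii),
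$$
AM(4d)^{-\nu}\le w_t\le CMd^{-\nu}.
$$
This is false for $A=A(N,s,m)$ large. Hence $u(\cdot,t_0)^{2-m}\le w(\cdot,t_0)$ a.e. We apply this with the ball centred at any Lebesgue point of $u(\cdot,t_0)$ and let $\eta\to0$. The result is \eqref{local}.
\end{proof}

\subsection{Proof of Corollary \ref{Cor}}

(i) Multiply \eqref{lower} by $|x|^\nu$ and let $|x|\to\infty$. Then let $R\to\infty$, so that $\varepsilon\to0$. This gives the lower limit. If $u_0=o(|x|^{-\nu/(2-m)})$, we can also take $\sigma\to0$ as $R\to\infty$, and \eqref{upper} gives the upper limit.

(ii) Let $X=|x|+\ell(t)\ge2R$. The lower bound is \eqref{lower} with $\varepsilon=0$. If $\ell(t)\ge X/4$, Lemma \ref{LemSmooth} gives
$$
u^{2-m}\le C\big(M\ell(t)^{-N}\big)^{1-n}=CMt\,\ell(t)^{-\nu}\le CMtX^{-\nu}.
$$
Otherwise $|x|-R>X/4$, and we use \eqref{local} with $\rho=X/4$. \qed

\section{Compactly supported weak solutions for $1<m<2$ and $s>1/2$}\label{SecNonunique}

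We now prove Theorem \ref{ThmNonunique}. Here $0<n<1$ and $0<\alpha<1$.

\subsection{The profile equation}

Let $\Phi$ be bounded, radial and supported in $\overline B_1$. The kernel $z|z|^{-\nu}$ is locally integrable, so $\nabla\KK\Phi$ is bounded and continuous.

Since $\alpha<1$, the function $g_\rho=(-\Delta)^\theta1_{B_\rho}$ is integrable. Since $g_\rho=\rho^{-\alpha}g_1(\cdot/\rho)$, it depends continuously on $\rho>0$ in $L^1(\RN)$. Put $\FF_\Phi(\rho)=\int\Phi g_\rho$, with $\FF_\Phi(0)=0$. The divergence theorem gives
\begin{equation}\label{radial}
\nabla\KK\Phi(y)=-\frac{\FF_\Phi(|y|)}{N|B_{|y|}|}\;y,\qquad y\ne0,
\end{equation}
first for smooth $\Phi$ and then in general by mollification.

We shall find $\Phi\ge0$ such that
\begin{equation}\label{profile}
\Phi(y)^{1-n}=\frac{\FF_\Phi(|y|)}{\beta N|B_{|y|}|}\quad\text{for }0<|y|<1,\qquad\FF_\Phi(1)=\beta N|B_1|.
\end{equation}
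This suffices. Indeed, $\FF_\Phi$ is continuous, so $\Phi(y)\to1$ as $|y|\uparrow1$. By \eqref{radial} and \eqref{profile}, $\Phi^n\nabla\KK\Phi=-\beta y\Phi$ a.e.\ in $\RN$; outside $B_1$ both sides vanish. Since $\beta(Nn+\alpha)=1$, the function \eqref{selfsim} then satisfies
$$
\widetilde u^{\,n}\,\nabla\KK\widetilde u=-\frac{\beta x\,\widetilde u}{1+t}.
$$
Finally, for any bounded integrable profile, a change of variables shows that \eqref{selfsim} solves $\widetilde u_t+\nabla\cdot\big(\beta x\widetilde u/(1+t)\big)=0$ weakly, with initial value $\Phi$. So $\widetilde u$ is a weak solution. By Theorem \ref{ThmInfinite}\,(a), it is not constructed.

\subsection{Construction of the profile}

We solve \eqref{profile} by an upwind discretization in the radius. Fix $k\ge2$. For $1\le i\le k$ let $A_i=B_{i/k}\setminus B_{(i-1)/k}$ and $v_i=\beta N|B_{i/k}|$, and put $v_0=0$. For $j\ne i$ set
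$$
a_{ij}=\alpha c_*\int_{A_i}\int_{A_j}\frac{dy\,dx}{|x-y|^{\nu}},\qquad
e_i=\alpha c_*\int_{A_i}\int_{|y|>1}\frac{dy\,dx}{|x-y|^{\nu}}\ge c_3|A_i| .
$$
These numbers are finite because $\alpha<1$. For a step function $\Phi_k=\sum_iz_i1_{A_i}$,
\begin{equation}\label{increment}
\FF_{\Phi_k}\Big(\frac ik\Big)-\FF_{\Phi_k}\Big(\frac{i-1}k\Big)=\sum_{j\ne i}a_{ij}(z_i-z_j)+e_iz_i .
\end{equation}

\noindent$\bullet$ {\bf A fixed point.} Choose $Z\ge1$ with $c_3Z^n\ge\beta N$. Given $z\in[0,Z]^k$, put $z_{k+1}=1$ and define $\widehat z_i\ge0$ by
$$
\Big(e_i+\sum_{j\ne i}a_{ij}\Big)\widehat z_i+v_{i-1}\widehat z_i^{\,1-n}=\sum_{j\ne i}a_{ij}z_j+v_iz_{i+1}^{1-n},\qquad1\le i\le k .
$$
The left-hand side is an increasing homeomorphism of $[0,\infty)$ in the variable $\widehat z_i$. So $\widehat z$ is well defined and continuous in $z$. Moreover $\widehat z_i\le Z$, because
$$
(v_i-v_{i-1})Z^{1-n}=\beta N|A_i|Z^{1-n}\le e_iZ .
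$$
By Brouwer's theorem, the map $z\mapsto\widehat z$ has a fixed point in $[0,Z]^k$. At this point the right-hand side of \eqref{increment} equals $v_iz_{i+1}^{1-n}-v_{i-1}z_i^{1-n}$. Summing over $i$ gives
\begin{equation}\label{discrete}
\FF_{\Phi_k}(i/k)=\beta N|B_{i/k}|\,z_{i+1}^{1-n},\qquad1\le i\le k .
\end{equation}

\noindent$\bullet$ {\bf Limit as $k\to\infty$.} We have $0\le\Phi_k\le Z$. Along a subsequence, $\Phi_k$ converges weakly-$*$ to a radial function $\Phi$ supported in $\overline B_1$. Since $\rho\mapsto g_\rho$ is continuous in $L^1$, $\FF_{\Phi_k}\to\FF_\Phi$ locally uniformly in $(0,1]$. Now $\Phi_k=z_{i+1}$ on $A_{i+1}$, so \eqref{discrete} shows that
$$
\Phi_k(y)^{1-n}\to\frac{\FF_\Phi(|y|)}{\beta N|B_{|y|}|}\qquad\text{for every }0<|y|<1 .
$$
Thus $\Phi_k$ converges pointwise, and by bounded convergence its pointwise limit is a representative of $\Phi$. This gives the first identity in \eqref{profile}. The second is the limit of \eqref{discrete} with $i=k$. Theorem \ref{ThmNonunique} is proved. \qed

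\section{Appendix: smoothness of regularized solutions}

\begin{proof}[Proof of Lemma \ref{LemReg}]
In this proof, constants may depend on $U$, $\delta$, $\mu$ and $T$. Fix $\gamma$ with $(\alpha-1)_+<\gamma<1$.

Using a smooth radial cut-off in \eqref{grad}, write $\nabla\KK=\mathcal T_0+\mathcal T_1$. Here $\mathcal T_1$ is convolution with a smooth kernel that is bounded together with all its derivatives. The operator $\mathcal T_0$ integrates the difference $f(x+z)-f(x)$ against a compactly supported kernel of size $|z|^{1-\nu}$. Since $|z|^{\gamma+1-\nu}$ is locally integrable, $\mathcal T_0$ is bounded from $H^\gamma$ to $L^2$ and from $C^\gamma$ to $L^\infty$. It is also bounded from $C^\lambda$ to $C^{\lambda-\gamma}$ when $\lambda$ and $\lambda-\gamma$ are positive and not integers.

Regard $W^n$ as a given bounded coefficient. Duhamel's formula reads $U=f+\mathcal DU$, where
$$
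f(t)=e^{\delta t\Delta}u_0+\int_0^t\nabla\cdot e^{\delta(t-t')\Delta}\big(W^n\mathcal T_1U\big)\,dt',\qquad
\mathcal DV(t)=\int_0^t\nabla\cdot e^{\delta(t-t')\Delta}\big(W^n\mathcal T_0V\big)\,dt'.
$$
The heat kernel estimates give $\|f(t)\|_{C^\gamma}\le Ct^{-\gamma/2}$. For both $X=H^\gamma$ and $X=C^\gamma$ they also give
$$
\|\mathcal DV(t)\|_X\le C\int_0^t(t-t')^{-(1+\gamma)/2}\|V(t')\|_X\,dt'.
$$
This Volterra kernel is integrable. Therefore $\mathcal D^kU\to0$ in $L^1(0,T;H^\gamma)$, while $\sum_k\|\mathcal D^kf(t)\|_{C^\gamma}\le Ct^{-\gamma/2}$. It follows that $U=\sum_k\mathcal D^kf$ and $\|U(t)\|_{C^\gamma}\le Ct^{-\gamma/2}$.

The flux $F=W^n\nabla\KK U$ then satisfies $\|F(t)\|_\infty\le Ct^{-\gamma/2}$. Hence
$$
\|U(t)-e^{\delta t\Delta}u_0\|_\infty\le Ct^{(1-\gamma)/2}\to0\quad\text{as }t\to0,
$$
and $U$ is bounded in $C^\lambda$ for every $\lambda<1$, away from $t=0$.

Since $W\ge\mu$, the coefficient $W^n$ is a smooth function of $U$. A bound for $U$ in $C^\lambda$ thus gives a bound for $F$ in $C^{\lambda-\gamma}$. By Duhamel's formula, this gives a bound for $U$ in $C^{\lambda'}$ at slightly later times, for any $\lambda'<\lambda+1-\gamma$. By iteration, all spatial derivatives of $U$ are bounded on $[\tau,T)$. Interpolation with the $L^1$ bound shows that they are also bounded in $L^2$.

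The equation now shows that $U_t$ and its spatial derivatives are bounded, that $U$ is a classical solution, and that
$$
U_t=\delta\Delta U+nW^{n-1}\nabla U\cdot\nabla p+W^n\Delta p
$$
is bounded in $L^2$ on $[\tau,T)$. So $\{U(t):\tau\le t<T\}$ is relatively compact in $L^2(\RN)$. Together with the uniform Lipschitz bound, this gives the uniform decay at infinity.
\end{proof}

\section{Comments and open problems}

\noindent$\bullet$ {\bf Measures as data.} The constants in Theorems \ref{ThmFinite} and \ref{ThmInfinite} do not involve $\|u_0\|_\infty$. Hence \eqref{support} and Corollary \ref{Cor}\,(ii) pass to limits of constructed solutions whose data are mollifications of a compactly supported finite measure. For a Dirac mass at the origin, Corollary \ref{Cor}\,(ii) then holds with $R=0$.

\medskip

\noindent$\bullet$ {\bf The error in the tail.} For compactly supported data, \eqref{lower} and \eqref{upper} determine the tail up to a relative error $O\big(((R+\ell(t))/|x|)^{1-s}\big)$. The exponent $1-s$ comes from Lemma \ref{LemTail}, and we do not claim that it is optimal.

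\medskip

\noindent$\bullet$ {\bf General weak solutions for $s\le1/2$.} The construction in Section \ref{SecNonunique} needs $\alpha<1$, so that a jump of the density produces a bounded pressure gradient. We do not know whether every nontrivial weak solution is positive when $1<m<2$ and $s\le1/2$.

\medskip

\noindent$\bullet$ {\bf Large times.} For $1<m<2$, Corollary \ref{Cor} traps the rescaled solution between two multiples of a fixed integrable profile. It does not give convergence to a self-similar solution. For $N\ge2$, that question and the uniqueness of constructed solutions are not settled here.

\begin{thebibliography}{99}

\bibitem{AA} N. Alibaud and B. Andreianov, \emph{Non-uniqueness of weak solutions for the fractal Burgers equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 997--1016.

\bibitem{BIK} P. Biler, C. Imbert and G. Karch, \emph{The nonlocal porous medium equation: Barenblatt profiles and other weak solutions}, Arch. Ration. Mech. Anal. 215 (2015), 497--529.

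\bibitem{BKM} P. Biler, G. Karch and R. Monneau, \emph{Nonlinear diffusion of dislocation density and self-similar solutions}, Comm. Math. Phys. 294 (2010), 145--168.

\bibitem{BV} M. Bonforte and J. L. V\'azquez, \emph{Global positivity estimates and Harnack inequalities for the fast diffusion equation}, J. Funct. Anal. 240 (2006), 399--428.

\bibitem{CV} L. Caffarelli and J. L. V\'azquez, \emph{Nonlinear porous medium flow with fractional potential pressure}, Arch. Ration. Mech. Anal. 202 (2011), 537--565.

\bibitem{CGV} J. A. Carrillo, D. G\'omez-Castro and J. L. V\'azquez, \emph{A fast regularisation of a Newtonian vortex equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 39 (2022), 705--747.

\bibitem{Ch} A. Chodron de Courcel, \emph{On clogged and fast diffusions in porous media with fractional pressure}, arXiv:2501.11645.

\bibitem{CoV} P. Constantin and V. Vicol, \emph{Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. 22 (2012), 1289--1321.

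\bibitem{DGJ} F. del Teso, D. G\'omez-Castro and E. R. Jakobsen, \emph{Finite-volume schemes for the Porous-Medium Equation with non-local pressure}, arXiv:2612.10132.

\bibitem{Im} C. Imbert, \emph{Finite speed of propagation for a non-local porous medium equation}, Colloq. Math. 143 (2016), 149--157.

\bibitem{STV15} D. Stan, F. del Teso and J. L. V\'azquez, \emph{Transformations of self-similar solutions for porous medium equations of fractional type}, Nonlinear Anal. 119 (2015), 62--73.

\bibitem{STV16} D. Stan, F. del Teso and J. L. V\'azquez, \emph{Finite and infinite speed of propagation for porous medium equations with nonlocal pressure}, J. Differential Equations 260 (2016), 1154--1199; arXiv:1506.04071.

\bibitem{STV18} D. Stan, F. del Teso and J. L. V\'azquez, \emph{Porous medium equation with nonlocal pressure}, in Current Research in Nonlinear Analysis, Springer, 2018, 277--308; arXiv:1801.04244.

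\bibitem{STV19} D. Stan, F. del Teso and J. L. V\'azquez, \emph{Existence of weak solutions for a general porous medium equation with nonlocal pressure}, Arch. Ration. Mech. Anal. 233 (2019), 451--496; arXiv:1609.05139.

\bibitem{V14} J. L. V\'azquez, \emph{Barenblatt solutions and asymptotic behaviour for a nonlinear fractional heat equation of porous medium type}, J. Eur. Math. Soc. 16 (2014), 769--803.

\end{thebibliography}

\end{document}
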